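\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,tikz-cd}
\usepackage{hyperref}

\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fT}{\mathfrak T}
\newcommand{\lra}{\longrightarrow}
\newcommand{\ns}{\mathrm{ns}}
\newcommand{\Sing}{\mathrm{Sing}}
\newcommand{\rank}{\mathrm{rk}}
\newcommand{\Gammahol}{\Gamma_{\mathrm{hol}}}
\newcommand{\Gammaholns}{\Gamma_{\mathrm{hol,ns}}}
\newcommand{\Gammaconns}{\Gamma_{\cC^0,\mathrm{ns}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
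\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title[Half-spaces and complements of discriminants]{Half-spaces and the h-principle for complements of discriminants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Aumonier's theorem that the non-singular holomorphic sections of a jet ample vector bundle have the same integral homology, in a range of degrees, as the non-singular continuous sections of its jet bundle. We adjoin one section at a time and apply Poincar\'e--Lefschetz duality to the two resulting half-spaces. This replaces the comparison of Vassiliev spectral sequences by a vanishing statement, which holds because a closed half-line has no compactly supported cohomology. The argument also gains one degree in the range.
\end{abstract}

\maketitle

\section{Introduction}

The aim of this article is to give a short proof of the h-principle of Aumonier~\cite{Aum}, which expresses the low-degree homology of spaces of non-singular holomorphic sections in terms of continuous sections of a jet bundle.

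The basic example comes from a line bundle $\cL$ on a smooth projective complex variety $X$. A holomorphic section $s$ is the equation of a smooth hypersurface when $s$ and its derivative have no common zero, that is, when its first jet $j^1(s)$ avoids the zero section of $J^1\cL$. More generally, one takes a holomorphic vector bundle $\cE$ and a subset $\fT$ of its $r$-th jet bundle, and calls a section of $J^r\cE$ non-singular if it avoids $\fT$. We write $\Gammaconns(J^r\cE)$ for the space of non-singular continuous sections, and $\Gammaholns(\cE)$ for the space of holomorphic sections of $\cE$ whose $r$-jet is non-singular.

\begin{theorem}[see Theorem~\ref{thm:main} for the general statement]\label{thm:intro}
Suppose that $\cE$ is $d$-jet ample and that $\fT \subset J^r\cE$ is a closed subvariety of complex codimension greater than $\dim_\bC X$. Then
\[
    j^r \colon \Gammaholns(\cE) \lra \Gammaconns(J^r\cE)
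\]
is an isomorphism on integral homology in degrees $* \leq \frac{d-r}{r+1}$.
\end{theorem}

\subsection{Motivations and earlier work}

The work of Vakil and Wood on discriminants~\cite{VW} predicted that spaces of smooth hypersurfaces satisfy cohomological stability. Tommasi proved this rationally for $\bC\bP^n$~\cite{Tom}. For general $X$ it is a consequence of the h-principle~\cite[Section~8]{Aum}, and it was also obtained by Das and Howe~\cite{DH}.

The proof in~\cite{Aum} follows the method of Vassiliev~\cite{Vas}. It interpolates between holomorphic and continuous sections by a tower of finite-dimensional spaces. At each stage the discriminant is resolved and filtered, and the first page of the resulting spectral sequence is computed by Thom isomorphisms over configuration spaces. The inclusions in the tower are Alexander dual to degree-shifting Gysin maps, and these are lifted to morphisms of spectral sequences following Vok\v{r}\'inek~\cite{Vok}. The more recent h-principles of Das and Tosteson~\cite{DT} and of Tosteson~\cite{Tos} construct the Gysin maps with sheaves, and also proceed by comparing two spectral sequences.

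Our proof makes no such comparison. Let $V$ be a finite-dimensional space of sections and let $w$ be one more section. The non-singular sections in the half-space $V + [0,\infty)w$ form a manifold $M$, whose boundary consists of the non-singular sections in $V$. By duality, $H_*(M,\partial M)$ is the compactly supported cohomology of $M$, so the task is to show that these groups \emph{vanish} in a range. Now fix a few points of $X$. After subtracting an element of $V$ from $w$, we may assume that $w$ is zero at these points. The sections in the half-space which are singular there then form a product with $[0,\infty)$, and such a product has no compactly supported cohomology. Hence a truncated resolution of the discriminant has none either, and a dimension count finishes the argument. No filtration, Thom isomorphism, Gysin map or anti-holomorphic section is needed.

\subsection{Attributions}

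The theorem is Aumonier's, apart from the last degree of the range. Resolutions by simplices are due to Vassiliev~\cite{Vas}. The use of a Veronese embedding and of polynomial approximation in problems of this kind, as well as the truncation of the resolution, come from Mostovoy~\cite{Mos06,Mos12}. Our dimension count is a version of the one in~\cite[Section~4.2]{Aum}, with the two cases separated as in~\cite{Tos}. Lemma~\ref{lem:approx} is a standard argument of the type found in Palais~\cite{Pal}. Comparing a space with a hyperplane section through duality and a vanishing theorem is familiar from Andreotti and Frankel~\cite{AF}. The contribution of this article is the reduction to half-spaces in Section~\ref{sec:half}, which to our knowledge has not been used to prove an h-principle. No result of~\cite{Aum} is assumed.

\section{Statement of the main theorem}\label{sec:statement}

We use integral coefficients throughout, and $H_c^*$ denotes sheaf cohomology with compact supports. Semi-algebraic sets are real, and $\dim$ is the real dimension.

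Let $\cE$ be a holomorphic vector bundle on a smooth projective complex variety $X$. By GAGA, $\cE$ and its holomorphic sections are algebraic. The jet bundle $J^r\cE$ is an algebraic vector bundle with fibre $\cE_x/\fm_x^{r+1}\cE_x$ at $x$. For $s \in \Gammahol(\cE)$, the algebraic section $j^r(s)$ sends $x$ to the class of the germ of $s$.

\begin{definition}[Compare \cite{BDS}]
The bundle $\cE$ is \emph{$d$-jet ample} if the map $\Gammahol(\cE) \to \bigoplus_i \cE_{x_i}/\fm_{x_i}^{k_i}\cE_{x_i}$ is onto whenever the $x_i$ are distinct points and the $k_i$ are positive integers with sum $d+1$.
\end{definition}

\begin{definition}[Compare {\cite[Section~2]{Aum}}]
An \emph{admissible Taylor condition} is a closed subset $\fT \subset J^r\cE$ which is semi-algebraic in algebraic trivialisations over affine charts, and whose \emph{excess codimension}
\[
    e(\fT) = \mathrm{codim}_\bR \fT - 2\dim_\bC X = 2\,\rank_\bC J^r\cE - \dim \fT
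\]
is at least $2$.
\end{definition}

\begin{theorem}\label{thm:main}
Let $r, N \geq 0$. Suppose that $\cE$ is $((N+1)(r+1)-1)$-jet ample and that $\fT \subset J^r\cE$ is an admissible Taylor condition. Then the jet map induces isomorphisms
\[
    H_i\big(\Gammaholns(\cE)\big) \overset{\cong}{\lra} H_i\big(\Gammaconns(J^r\cE)\big) \quad \text{for } i < (N+1)(e(\fT)-1).
\]
\end{theorem}

\begin{remark}
The main theorem of~\cite[Theorem~2.13]{Aum} takes $N \geq 1$ as large as possible and has the range $i < N(e(\fT)-1) + e(\fT) - 2$, which is ours without its last degree. Theorem~\ref{thm:intro} is empty for $d<r$, and otherwise follows by taking $N = \lfloor \frac{d-r}{r+1} \rfloor$. It contains~\cite[Theorem~1.1]{Aum}.
\end{remark}

The complex structure plays no role in the proof. Until the end of the proof of Theorem~\ref{thm:general} below, we fix the following data:
\begin{itemize}
    \item a compact semi-algebraic set $X \subset \bR^a$;
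    \item a real vector sub-bundle $J \subset X \times \bR^b$ of rank $m$ which is a semi-algebraic subset;
    \item integers $e \geq 2$ and $N \geq 0$, and the number $\nu := (N+1)(e-1)$;
    \item a closed semi-algebraic subset $\fT \subset J$ with $\dim \fT \leq m-e$.
\end{itemize}
Let $\Gamma$ be the space of continuous sections of $J$ with the supremum norm. For $s \in \Gamma$ and $A \subset \Gamma$, put
\[
    \Sing(s) := s^{-1}(\fT), \quad A_\ns := \{s \in A \mid \Sing(s) = \varnothing\}, \quad \Sigma(A) := A - A_\ns.
\]
As $X$ is compact and $\fT$ is closed, $\Gamma_\ns$ is open in $\Gamma$.

\begin{definition}
A finite-dimensional linear subspace $V \subset \Gamma$ is \emph{interpolating} if its elements are semi-algebraic maps, and the evaluation $V \to \prod_{x \in S} J|_x$ is onto for every set $S \subset X$ of at most $N+1$ points.
\end{definition}

Note that the evaluation $V \times X \to J$ is then semi-algebraic, and that $V$ remains interpolating when a semi-algebraic section is adjoined to it.

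\begin{theorem}\label{thm:general}
If $V$ is interpolating, then $H_i(V_\ns) \to H_i(\Gamma_\ns)$ is an isomorphism for $i < \nu$.
\end{theorem}

\subsection{Standard facts}

We rely on the following textbook results.
\begin{enumerate}[(F1)]
    \item Taking a closure, or an image under a semi-algebraic map, preserves semi-algebraic sets and does not raise their dimension. If the fibres of a semi-algebraic map $Y \to Z$ have dimension at most $q$, then $\dim Y \leq \dim Z + q$. Compact semi-algebraic sets are triangulable; by one-point compactification, $H_c^j(Z) = 0$ for $j > \dim Z$ when $Z$ is closed and semi-algebraic in a Euclidean space. See~\cite[\S\S 2.2, 2.8, 9.2, 9.3]{BCR}.
    \item Let $f \colon Y \to Z$ be a continuous map of locally compact Hausdorff spaces. If $H_c^*$ vanishes on every fibre, then $H_c^*(Y) = 0$. If $f$ is proper and every fibre is a non-empty simplex, then $f^* \colon H_c^*(Z) \to H_c^*(Y)$ is an isomorphism. Both follow from proper base change, see~\cite[\S\S 2.5--2.7]{KS}. Since $H_c^*([0,\infty)) = 0$, we have in particular $H_c^*(Z \times [0,\infty)) = 0$.
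    \item (Poincar\'e--Lefschetz duality.) Let $M$ be an oriented smooth manifold of dimension $n+1$ with boundary, not necessarily compact. Cap products with the fundamental classes give isomorphisms $H_c^{n+1-i}(M) \cong H_i(M,\partial M)$ and $H_c^{n+1-i}(\partial M) \cong H_{i-1}(\partial M)$. Up to sign, they identify restriction to $\partial M$ with the boundary map in homology. See~\cite[\S V.9]{Bre} or~\cite[\S 3.3]{Hat}.
\end{enumerate}
We also use the long exact sequence in $H_c^*$ of a closed subset and its open complement, which is natural for proper maps.

\subsection{Outline of the paper}

In Section~\ref{sec:resolution} we define a truncated resolution of the discriminant and show that it detects cohomology in high degrees. In Section~\ref{sec:half} we show that over a half-space it has no cohomology, and deduce that adjoining a section does not change the homology in degrees below $\nu$. Section~\ref{sec:compare} passes to all continuous sections and proves Theorems~\ref{thm:general} and~\ref{thm:main}. Section~\ref{sec:app} contains two examples.

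\section{Resolution of singularities}\label{sec:resolution}

In this section, $A$ is a closed semi-algebraic subset of an interpolating space $W$. Its discriminant $\Sigma(A)$ is closed, and is semi-algebraic by~(F1).

\subsection{Construction of the resolution}

Let $\iota \colon X \to \bR^L$ be the map whose coordinates are all the monomials of degree at most $2N$ on $\bR^a$. By Lagrange interpolation, the images of any $2N$ or fewer distinct points are linearly independent. For $S \subset X$ with $\#S \leq N$, the convex hull $\Delta(S)$ of $\iota(S)$ is therefore a simplex. A point $p \in \Delta(S)$ has a \emph{support} $S_p \subset S$, the set of vertices at which its barycentric coordinate is non-zero. If also $\#S' \leq N$, then $\iota(S \cup S')$ is linearly independent, and so
\begin{equation}\label{eq:support}
    p \in \Delta(S') \iff S_p \subset S'.
\end{equation}
We define
\[
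    R(A) := \{(s,p) \in A \times \bR^L \mid p \in \Delta(S) \text{ for some } S \subset \Sing(s) \text{ with } \#S \leq N\}
\]
and let $\pi \colon R(A) \to \Sigma(A)$ be the projection. For $N = 0$ this space is empty.

Let $\Delta^{N-1}$ be the standard simplex. Then $R(A)$ is the image of the closed semi-algebraic set
\[
    \{(s,x_1,\ldots,x_N,t) \in A \times X^N \times \Delta^{N-1} \mid x_1,\ldots,x_N \in \Sing(s)\}
\]
under the map to $(s, \sum_l t_l\, \iota(x_l))$. As $X^N \times \Delta^{N-1}$ is compact, $R(A)$ is closed and semi-algebraic in $W \times \bR^L$, and $\pi$ is proper. If $s \in \Sigma(A)$ has at most $N$ singular points, the fibre $\pi^{-1}(s)$ is the simplex $\Delta(\Sing(s))$.

\subsection{The dimension count}

\begin{lemma}\label{lem:injective}
The map $\pi^* \colon H_c^j(\Sigma(A)) \to H_c^j(R(A))$ is injective for $j \geq \dim W - \nu$.
\end{lemma}

\begin{proof}
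Put $D := \dim W - (N+1)e = \dim W - \nu - N - 1$, so that the hypothesis reads $j \geq D+N+1$. Consider the semi-algebraic set
\[
    Y := \{(s,x_0,\ldots,x_N) \in A \times X^{N+1} \mid \text{the } x_l \text{ are distinct points of } \Sing(s)\}.
\]
Evaluating $s$ at the $x_l$ gives a map $Y \to \fT^{N+1}$. Since $W$ is interpolating, each fibre lies in an affine subspace of $W$ of codimension $(N+1)m$. By~(F1),
\[
    \dim Y \leq (N+1)(m-e) + \dim W - (N+1)m = D.
\]
The image $B$ of $Y$ in $A$ is the set of sections with more than $N$ singular points. Its closure $\overline B \subset \Sigma(A)$ has dimension at most $D$.

We claim that $\dim \pi^{-1}(\overline B) \leq D+N-1$. Over $\overline B - B$, the fibres of $\pi$ are simplices of dimension at most $N-1$, which gives the bound there. For $s \in B$, any set of at most $N$ singular points is contained in $\{x_1,\ldots,x_N\}$ for some $(s,x_0,\ldots,x_N) \in Y$. Hence $\pi^{-1}(B)$ is the image of $Y \times \Delta^{N-1}$ under the map to $(s, \sum_{l \geq 1} t_l\, \iota(x_l))$, and the claim follows.

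By~(F1) we obtain $H_c^j(\overline B) = 0$ and $H_c^{j-1}(\pi^{-1}(\overline B)) = 0$. The long exact sequences then show that, in the commutative square
\[
\begin{tikzcd}
H_c^j(\Sigma(A) - \overline B) \arrow[r, two heads] \arrow[d, "\pi^*"'] & H_c^j(\Sigma(A)) \arrow[d, "\pi^*"] \\
H_c^j(R(A) - \pi^{-1}(\overline B)) \arrow[r, hook] & H_c^j(R(A)),
\end{tikzcd}
\]
the top map is surjective and the bottom map is injective. The left map is an isomorphism by~(F2), since the fibres of $\pi$ over $\Sigma(A) - \overline B$ are non-empty simplices. The right map is therefore injective.
\end{proof}

\section{Cohomology groups over a half-space}\label{sec:half}

Let $V$ be an interpolating space of dimension $n$, and let $w \in \Gamma - V$ be a semi-algebraic section. We write
\[
    W := V \oplus \bR w \quad \text{and} \quad W^{\pm} := \{v \pm tw \mid v \in V,\ t \geq 0\}.
\]

\subsection{Vanishing for the resolution}

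\begin{lemma}\label{lem:vanishing}
We have $H_c^*(R(W^+)) = 0$ in all degrees.
\end{lemma}

\begin{proof}
Consider the projection $R(W^+) \to \bR^L$ and a point $p$ in its image. By~\eqref{eq:support}, the fibre over $p$ is
\[
    F = \{s \in W^+ \mid s(x) \in \fT \text{ for all } x \in S_p\}.
\]
Choose $v \in V$ which agrees with $w$ on $S_p$, and put $u := w - v$. Then $W^+ = V + [0,\infty)u$. As $u$ is zero on $S_p$, adding a multiple of $u$ does not affect the condition defining $F$. Thus $F \cong (F \cap V) \times [0,\infty)$ and $H_c^*(F) = 0$. The lemma follows from~(F2).
\end{proof}

\subsection{Adjoining one section}

For $V \subset A \subset \Gamma$, the long exact sequence of the pair shows that $V_\ns \hookrightarrow A_\ns$ is a homology isomorphism in degrees below $\nu$ if and only if
\begin{equation}\label{eq:criterion}
\begin{gathered}
    H_i(A_\ns,V_\ns) = 0 \text{ for } i < \nu, \text{ and} \\
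    \partial \colon H_\nu(A_\ns,V_\ns) \to H_{\nu-1}(V_\ns) \text{ is zero.}
\end{gathered}
\end{equation}

\begin{proposition}\label{prop:onestep}
The map $H_i(V_\ns) \to H_i(W_\ns)$ is an isomorphism for $i < \nu$.
\end{proposition}

\begin{proof}
We first check~\eqref{eq:criterion} for $A = W^+$. Being open in a half-space, $M := W^+_\ns$ is an oriented smooth manifold of dimension $n+1$ with boundary $V_\ns$. Consider the diagram
\[
\begin{tikzcd}[column sep=small]
H_i(M,V_\ns) \arrow[d, "\partial"'] & H_c^{n+1-i}(M) \arrow[l, "\cong"'] \arrow[d] & H_c^{n-i}(\Sigma(W^+)) \arrow[l, "\delta"'] \arrow[r, "\pi^*"] \arrow[d, "\rho"] & H_c^{n-i}(R(W^+)) \arrow[d] \\
H_{i-1}(V_\ns) & H_c^{n+1-i}(V_\ns) \arrow[l, "\cong"] & H_c^{n-i}(\Sigma(V)) \arrow[l, "\delta"] \arrow[r, "\pi^*"'] & H_c^{n-i}(R(V)),
\end{tikzcd}
\]
in which the last three vertical maps are restrictions and the maps $\delta$ are connecting homomorphisms. The left square is~(F3) and commutes up to sign. The other two commute by naturality. The upper $\delta$ is an isomorphism because $H_c^*(W^+) = 0$, and the upper right group is zero by Lemma~\ref{lem:vanishing}.

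If $i < \nu$, then $n-i \geq \dim W - \nu$, so the upper $\pi^*$ is injective by Lemma~\ref{lem:injective}. The whole top row is then zero. If $i = \nu$, then $n-i = \dim V - \nu$, so the lower $\pi^*$ is injective by the same lemma applied to $V$. This forces $\rho = 0$, and hence $\partial = 0$.

So~\eqref{eq:criterion} holds for $W^+$ and, replacing $w$ by $-w$, for $W^-$. The space $W_\ns$ is the union of the manifolds $W^+_\ns$ and $W^-_\ns$ along their common boundary $V_\ns$, which has a collar in each. By excision, the inclusions induce an isomorphism
\[
    H_*(W^+_\ns,V_\ns) \oplus H_*(W^-_\ns,V_\ns) \cong H_*(W_\ns,V_\ns).
\]
Thus~\eqref{eq:criterion} holds for $W$.
\end{proof}

\section{Comparison of holomorphic and continuous sections}\label{sec:compare}

\begin{lemma}\label{lem:approx}
Let $V$ be interpolating. Every class in $H_*(\Gamma_\ns,V_\ns)$ is the image of a class in $H_*(W_\ns,V_\ns)$, for some interpolating space $W \supset V$.
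\end{lemma}

\begin{proof}
The semi-algebraic sections are dense in $\Gamma$. Indeed, by the Weierstrass theorem a section $s$ is uniformly close to a polynomial map $q \colon X \to \bR^b$. Projecting each $q(x)$ orthogonally onto $J|_x$ gives a continuous section which is at least as close to $s$, and it is semi-algebraic by the Tarski--Seidenberg theorem.

The given class comes from $H_*(K, K \cap V)$ for some compact $K \subset \Gamma_\ns$. Choose $\varepsilon > 0$ such that the $\varepsilon$-neighbourhood of $K$ lies in $\Gamma_\ns$. Since $V$ is closed and consists of semi-algebraic sections, we can cover $K$ by finitely many open balls of radius at most $\varepsilon$, with semi-algebraic centres $w_l$, such that each ball either has its centre in $V$ or is disjoint from $V$. Let $W$ be spanned by $V$ and the $w_l$. Take a partition of unity $(\lambda_l)$ on $K$ subordinate to the balls, and define
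\[
    \varphi \colon K \lra W, \qquad \varphi(s) := \sum_l \lambda_l(s)\, w_l.
\]
Then $\lVert \varphi(s) - s \rVert < \varepsilon$ and $\varphi(K \cap V) \subset V$. The straight-line homotopy therefore deforms the inclusion of pairs $(K,K \cap V) \to (\Gamma_\ns,V_\ns)$ to a map into $(W_\ns,V_\ns)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Any interpolating space $W \supset V$ is obtained from $V$ by adjoining finitely many sections, one at a time. By Proposition~\ref{prop:onestep}, it satisfies~\eqref{eq:criterion}. By Lemma~\ref{lem:approx}, so does $\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The jet map is linear and injective, so it identifies $\Gammahol(\cE)$ with a finite-dimensional space $V$ of sections of $J^r\cE$, and $\Gammaholns(\cE)$ with $V_\ns$. Given at most $N+1$ distinct points $x_i$, choose integers $k_i \geq r+1$ with sum $(N+1)(r+1)$. Jet ampleness shows that $V$ surjects onto $\prod_i (J^r\cE)|_{x_i}$.

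It remains to place these data in Euclidean space. Embed $X$ in a projective space, and the latter in the space of Hermitian matrices by $[z] \mapsto zz^*/|z|^2$. This makes $X$ a compact semi-algebraic set. A complex basis of $V$ gives a surjection of bundles $X \times \bC^h \to J^r\cE$, and we identify $J^r\cE$ with the orthogonal complement $J \subset X \times \bC^h$ of its kernel. In an algebraic trivialisation over an affine chart, the surjection is a matrix $E(x)$ of regular functions. The identification is then $\xi \mapsto E^*(EE^*)^{-1}\xi$, which is semi-algebraic. Hence $J$, $\fT$ and the elements of $V$ are semi-algebraic, and the dimension of $\fT$ is unchanged. Now apply Theorem~\ref{thm:general} with $m = 2\,\rank_\bC J^r\cE$ and $e = e(\fT)$.
\end{proof}

\section{Applications}\label{sec:app}

We first return to smooth hypersurfaces. The next statement contains~\cite[Corollary~8.1]{Aum}, on which the computations of that paper are based.

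\begin{corollary}
Let $\cL$ be a very ample line bundle on a smooth projective complex variety, let $d \geq 1$, and let $\fT$ be the zero section of $J^1\cL^d$. Then $j^1 \colon \Gammaholns(\cL^d) \to \Gammaconns(J^1\cL^d)$ is an isomorphism on integral homology in degrees $* \leq \frac{d-1}{2}$.
\end{corollary}

\begin{proof}
The bundle $\cL^d$ is $d$-jet ample~\cite[Proposition~2.3]{BDS}, and the zero section has complex codimension $\dim_\bC X + 1$. Apply Theorem~\ref{thm:intro} with $r = 1$.
\end{proof}

Finally, the range of Theorem~\ref{thm:general} cannot be enlarged in general.

\begin{example}
Let $X$ consist of $N+2$ points, and let $\fT$ be the zero section of $J = X \times \bC$. Then $e = 2$, $\nu = N+1$ and $\Gamma_\ns = (\bC^*)^{N+2}$. The hyperplane $V = \{\sum_i z_i = 0\}$ is interpolating. The smooth affine variety $V_\ns$ has no homology above degree $N+1$ by~\cite{AF}. Its Euler characteristic is zero, as it is a product with $\bC^*$. But the alternating sum of the Betti numbers of $(\bC^*)^{N+2}$ up to degree $N+1$ is $\pm 1$. The two spaces therefore have different homology in degree $\nu$.
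\end{example}

\end{document}
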